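# Spectral stability of Hartree ground states by a rank-one argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev and Stefanov proved that a ground state of the generalized Hartree equation is spectrally stable exactly when $p\le 1+(2+\alpha)/d$, and otherwise has a simple growing mode. We give a short elementary proof for all admissible parameters. The Hessian is a nonnegative operator minus an explicit rank-one term, so the spectrum off the imaginary axis is the solution set of one scalar equation. The Cauchy–Schwarz inequality and the intermediate value theorem then produce the growing mode. No index theorem, spectral theorem, essential spectrum or sharp decay asymptotics is used.

## 1. Introduction

### The theorem

Let $d\ge1$, $0<\alpha<d$ and $p>1$, with
$$\frac{d-2}{d+\alpha}<\frac1p<\frac d{d+\alpha}.$$
Let $I(x)=c_{d,\alpha}|x|^{\alpha-d}$ be the Riesz kernel, and put $D(u)=\int(I*|u|^p)|u|^p$. A *ground state* is a real nonzero solution $\varphi\in H^1(\mathbb R^d)$ of
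$$-\Delta\varphi+\varphi=(I*|\varphi|^p)|\varphi|^{p-2}\varphi \tag{1}$$
that minimizes $\|u\|_{H^1}^2/D(u)^{1/p}$. We quote only one result about (1), the one that supplies the waves to be classified.

**Fact** (Moroz–Van Schaftingen [8, Theorems 1 and 3, Proposition 2.1]). *Ground states exist. Up to sign and translation, each is positive, radial, nonincreasing in $|x|$, and belongs to $C^\infty\cap L^1$.*

Fix any such $\varphi$, and note that it is bounded. The wave $e^{-it}\varphi$ solves the Hartree equation
$$i\psi_t-\Delta\psi-(I*|\psi|^p)|\psi|^{p-2}\psi=0.$$
Put
$$W=I*\varphi^p,\qquad V=W\varphi^{p-2},\qquad Kh=\varphi^{p-1}\,I*(\varphi^{p-1}h),$$
$$L_-=1-\Delta-V,\qquad L_+=1-\Delta-(p-1)V-pK.$$
Writing $\psi=e^{-it}(\varphi+u+iv)$ and $z=(u,v)$ gives the linearized equation $z_t=JLz$, where
$$L=\operatorname{diag}(L_+,L_-),\qquad J(u,v)=(-v,u).$$
We consider $JL$ on complex $L^2\times L^2$, with domain $H^2\times H^2$.

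**Theorem 1.** *Let $\Gamma=2+\alpha-d(p-1)$.*

1. *If $\Gamma\ge0$, then $\sigma(JL)\subset i\mathbb R$.*
2. *If $\Gamma<0$, then $\sigma(JL)\setminus i\mathbb R=\{\lambda_*,-\lambda_*\}$ for some $\lambda_*>0$. Both points are algebraically simple eigenvalues.*

Thus the wave is spectrally stable for $1+\frac\alpha d<p\le1+\frac{2+\alpha}d$, and has exactly one growing mode for every larger admissible $p$. This is the classification theorem of Georgiev and Stefanov [3, Theorem 4], stated for the whole spectrum.

### Previous proofs

The proof in [3] uses sharp asymptotics of $\varphi$ and $W$ to locate the essential spectra of $L_\pm$. It then counts their negative eigenvalues, computes $\langle L_+^{-1}\varphi,\varphi\rangle$, and applies the Hamiltonian index theorem [5, 6]. Two cases need more:

- For $p<2$ the spectrum of $L_-$ is $[0,\infty)$. The usual spectral gap hypothesis fails, and an extension of the index theorem is invoked.
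- The case $\Gamma=0$ is treated by continuity of the spectrum in the parameters.

I know of no other proof for the full range. A more general index theory is developed in [7]. The kernel of $L_+$ has recently been determined for $p\ge2$ in [2], and for $\alpha=2$, $d\ge3$ in [12]. We need no information about it.

For the local Schrödinger equation, the shortest route I know is the variational one of Vakhitov–Kolokolov [10] and Weinstein [11], as presented in [1, §2]. It obtains the growing mode by minimizing $\langle L_+u,u\rangle/\langle L_-^{-1}u,u\rangle$ over $u\perp\varphi$. Equivalently, one realizes $L_-^{1/2}L_+L_-^{1/2}$ as a self-adjoint operator and shows that the bottom of its spectrum is an eigenvalue. In our setting $L_-^{-1}$ is unbounded on $\varphi^\perp$ when $p<2$.

### What is new

The new contribution is the proof, which is complete in Sections 2 and 3. It makes three simplifications.

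- A rank-one reduction and the single inequality (10) replace both the index theorem and the minimization problem. We never invert $L_\pm$, take a square root, or prove that an infimum is attained.
- No spectral gap is needed. The spectral argument is the same for $p<2$ and $p\ge2$, and for $\Gamma=0$ and $\Gamma>0$.
- A short local comparison, showing that $V$ is bounded, replaces the asymptotic analysis.

Section 4 applies the same argument to the other two stability theorems of [3]. It corrects the endpoint of the Klein–Gordon–Hartree criterion and removes the assumption $p>2$ in the fractional case.

Several ingredients are known. The second variation in Lemma 3 and the dilation in Lemma 4 follow [11], [1, §2] and [3]. Identity (2) is the classical ground state representation, and (4) also appears in [2]. The function $1-F$ below is a Weinstein–Aronszajn determinant. Stanislavova and Stefanov [9] used a related scalar function for quadratic pencils, assuming a spectral gap and a simple kernel and expanding at $\lambda=0$. The vanishing of the energy on the unstable subspace, used in Step 4, is standard; see [7].

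**Conventions.** The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $\|\cdot\|$ is the $L^2$ norm. We write $q(u)=\langle L_+u,u\rangle$. If $S\ge0$ is symmetric, Cauchy–Schwarz holds for $\langle S\cdot,\cdot\rangle$. In particular, $\langle Sz,z\rangle=0$ implies $Sz=0$.

## 2. Three lemmas about the ground state

**Lemma 2 (positivity).** *The operators $V$ and $K$ are bounded on $L^2$, so $L_\pm$ are self-adjoint on $H^2$. Moreover $\varphi\in H^2$, $L_-\varphi=0$ and $L_-\ge0$. More precisely,*
$$\langle L_-v,v\rangle=\int\varphi^2|\nabla(v/\varphi)|^2\qquad(v\in C_c^\infty). \tag{2}$$
*For each $h\in C_c^\infty$ with $h\perp\varphi$ there is $C_h>0$ such that*
$$|\langle v,h\rangle|^2\le C_h\langle L_-v,v\rangle\qquad(v\in H^2). \tag{3}$$

*Proof.* By (1), $V=1-\Delta\varphi/\varphi$. So $V$ is smooth, and integration by parts gives (2).

Since $\varphi^p\in L^1\cap L^\infty$, the function $W$ is bounded. This bounds $V$ if $p\ge2$.

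Let $p<2$, $|x|\ge2$ and $e=x/|x|$. Apply (2) to a translate of a fixed bump function, supported in $B(x+e,1)$. This gives a point $y\in B(x+e,1)$ with $V(y)\le C$, where $C$ is independent of $x$. For $|\xi-x|\ge1$ we have $|\xi-y|\le3|\xi-x|$, while on $B(x,1)$ we have $\varphi\le\varphi(x-e)$. Hence
$$W(x)\le3^dW(y)+C\varphi(x-e)^p\le C'W(y).$$
The last inequality holds because $\varphi\ge\varphi(x-e)$ on the ball $B(x-2e,1)\subset B(y,5)$. Since $\varphi(y)\le\varphi(x)$ and $p<2$, it follows that $V(x)\le C'V(y)$. Thus $V$ is bounded, and $\Delta\varphi=(1-V)\varphi\in L^2$.

The operator $K$ has a positive symmetric kernel, and $K\varphi=V\varphi$. Integrate the inequality
$$2|h(x)h(y)|\le|h(x)|^2\frac{\varphi(y)}{\varphi(x)}+|h(y)|^2\frac{\varphi(x)}{\varphi(y)}$$
against this kernel (Schur's test). The result is
$$|\langle Kh,h\rangle|\le\langle Vh,h\rangle, \tag{4}$$
so $K$ is bounded.

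Finally, let $h$ be as in (3) and let $v\in C_c^\infty$. Take a ball $\Omega\supset\operatorname{supp}h$, and let $c$ be the mean of $v/\varphi$ on $\Omega$. Since $h\perp\varphi$,
$$\langle v,h\rangle=\int_\Omega(v/\varphi-c)\,\varphi\bar h.$$
Poincaré's inequality on $\Omega$ and (2) give (3), because $\inf_\Omega\varphi>0$. Both (3) and $L_-\ge0$ extend to $H^2$ by density. ∎

Put
$$f=(1-\Delta)\varphi=V\varphi,\qquad N=\langle f,\varphi\rangle=\|\varphi\|_{H^1}^2=D(\varphi),\qquad g=\sqrt{\frac{2(p-1)}N}\,f.$$

**Lemma 3 (minimality).** *The operator $P=L_++\langle\cdot,g\rangle g$ is nonnegative. In particular, $q(w)\ge0$ for $w\in H^2$ with $w\perp f$.*

*Proof.* For real $h\in C_c^\infty$, minimality gives
$$D(\varphi+th)\le N^{1-p}\|\varphi+th\|_{H^1}^{2p}.$$
Both sides are smooth near $t=0$, since $\varphi$ has a positive lower bound on $\operatorname{supp}h$. Both equal $N+2pt\langle f,h\rangle+O(t^2)$. Comparing the coefficients of $t^2$ gives
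$$p(p-1)\langle Vh,h\rangle+p^2\langle Kh,h\rangle\le p\|h\|_{H^1}^2+\frac{2p(p-1)}N\langle f,h\rangle^2.$$
This says $\langle Ph,h\rangle\ge0$. The general case follows by density and by splitting into real and imaginary parts. ∎

**Lemma 4 (dilation).** *Let $\eta=x\cdot\nabla\varphi+\frac d2\varphi$ and $k=\|\nabla\varphi\|^2>0$. Then $\eta\in H^2$, and*
$$L_+\varphi=-2(p-1)f,\qquad L_+\eta=\Gamma f-2\varphi,\qquad\langle\eta,\varphi\rangle=0,\qquad\langle\eta,f\rangle=k. \tag{5}$$
*Consequently, $q\ge0$ on $H^2\cap\varphi^\perp$ if and only if $\Gamma\ge0$.*

*Proof.* Write $\Lambda=x\cdot\nabla$. We first check that $\Lambda\varphi\in L^1\cap L^\infty$. Since $\Lambda\varphi\le0$, integration by parts over large balls gives $\int|\Lambda\varphi|\le d\int\varphi$. Monotonicity and integrability give $\varphi(x)\le C(1+|x|)^{-d}$, and Lemma 2 gives $|\Delta\varphi|\le C\varphi$. The interior gradient estimate [4, Theorem 3.9],
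$$|\nabla\varphi(x)|\le C\sup_{B(x,1)}(|\varphi|+|\Delta\varphi|),$$
now shows that $\Lambda\varphi$ is bounded.

For smooth $w$ we have $w(t\,\cdot)-w=\int_1^t(\Lambda w)(s\,\cdot)\,ds/s$. So $t\mapsto w(t\,\cdot)$ has derivative $\Lambda w$ at $t=1$, in $L^1$ or in $H^1$, whenever $w$ and $\Lambda w$ lie in that space.

Apply this to $w=\varphi^p$. Convolution with $I$ maps $L^1$ continuously into $L^1_{\rm loc}$, so we may differentiate the identity $W(t\,\cdot)=t^\alpha I*(\varphi^p(t\,\cdot))$ at $t=1$:
$$\Lambda W=\alpha W+p\,I*(\varphi^{p-1}\Lambda\varphi).$$
Now apply $\Lambda$ to $(1-\Delta)\varphi=W\varphi^{p-1}$, using $\Delta\Lambda=\Lambda\Delta+2\Delta$. We obtain
$$L_+\Lambda\varphi=\alpha f-2\Delta\varphi=(\alpha+2)f-2\varphi.$$
As $V$ and $K$ are bounded, this gives $\Delta\Lambda\varphi\in L^2$. Hence $\eta\in H^2$.

The first formula in (5) follows from $K\varphi=V\varphi=f$, and the second then follows by linearity. For the other two, note that $\varphi_t=t^{d/2}\varphi(t\,\cdot)$ has derivative $\eta$ in $H^1$ at $t=1$. Differentiate $\|\varphi_t\|^2=\|\varphi\|^2$ and $\|\varphi_t\|_{H^1}^2=\|\varphi\|^2+t^2k$.

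By (5), $\eta\perp\varphi$ and $q(\eta)=\Gamma k$, which is negative if $\Gamma<0$. Conversely, any $u\in H^2\cap\varphi^\perp$ can be written as $u=c\eta+w$, with $c=\langle u,f\rangle/k$ and $w\perp\varphi,f$. Then $w\perp L_+\eta$, so Lemma 3 gives
$$q(u)=\Gamma k|c|^2+q(w)\ge\Gamma k|c|^2. \tag{6}$$
This is nonnegative if $\Gamma\ge0$. ∎

## 3. Proof of Theorem 1

Set $G=(g,0)$ and
$$A=\operatorname{diag}(P,L_-)=L+\langle\cdot,G\rangle G.$$
Then $A$ is self-adjoint and nonnegative, and $A+\Delta$ is bounded. Note that $JL-\lambda=J(L+\lambda J)$. Since $\langle Jz,z\rangle$ is purely imaginary,
$$\operatorname{Re}\big(\bar\lambda\langle(S+\lambda J)z,z\rangle\big)=(\operatorname{Re}\lambda)\langle Sz,z\rangle\qquad(S=A\text{ or }L). \tag{7}$$

**Step 1: reduction to a scalar equation.** Let $\operatorname{Re}\lambda\ne0$. We claim that $A+\lambda J$ is bounded below.

Otherwise there are $z_n$ with $\|z_n\|=1$ and $(A+\lambda J)z_n\to0$. These are bounded in $H^2\times H^2$, and $\langle Az_n,z_n\rangle\to0$ by (7). Therefore
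$$|\langle Az_n,Jz_n\rangle|^2\le\langle Az_n,z_n\rangle\langle AJz_n,Jz_n\rangle\to0.$$
But $\langle Az_n,Jz_n\rangle\to-\lambda\neq0$, a contradiction.

The claim also applies to the adjoint $A-\bar\lambda J$. Hence $A+\lambda J$ has a bounded inverse $R_\lambda$. Define
$$F(\lambda)=\langle R_\lambda G,G\rangle.$$
We have
$$(L+\lambda J)R_\lambda y=y-\langle R_\lambda y,G\rangle G. \tag{8}$$
The right side is the identity minus a rank-one operator. It is invertible if $F(\lambda)\ne1$, and it annihilates $G$ if $F(\lambda)=1$. Thus *the spectrum of $JL$ off $i\mathbb R$ consists of eigenvalues, and these are the solutions of $F(\lambda)=1$.*

**Step 2: stability for $\Gamma\ge0$.** Suppose that $\operatorname{Re}\lambda\ne0$ and
$$-L_-v=\lambda u,\qquad L_+u=\lambda v.$$
Since $L_-\varphi=0$, the first equation gives $u\perp\varphi$. So $q(u)\ge0$ by Lemma 4. By (7),
$$q(u)+\langle L_-v,v\rangle=0.$$
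As $L_-\ge0$, this forces $L_-v=0$. The two equations then give $u=0$ and $v=0$. With Step 1, this proves part 1.

**Step 3: a growing mode for $\Gamma<0$.** On $(0,\infty)$ the function $F$ is real, and it is continuous by the resolvent identity. For $\lambda>0$,
$$\|(-\Delta+\lambda J)z\|^2=\|\Delta z\|^2+\lambda^2\|z\|^2.$$
Thus $\|R_\lambda\|\le(\lambda-\|A+\Delta\|)^{-1}$ for large $\lambda$, and $F(\lambda)\to0$ as $\lambda\to\infty$.

We show that $F(\lambda)>1$ for small $\lambda>0$. Choose a real $h\in C_c^\infty$ with $h\perp\varphi$ and $q(h)<0$. To do so, approximate $\eta$ in $H^2$ by test functions, and restore orthogonality by subtracting a small multiple of a fixed nonnegative bump.

The real pair $(u,v)=R_\lambda G$ satisfies $Pu-\lambda v=g$ and $L_-v+\lambda u=0$. Hence
$$F(\lambda)=\langle Pu,u\rangle+\langle L_-v,v\rangle,\qquad\langle g,h\rangle=\langle Pu,h\rangle-\lambda\langle v,h\rangle. \tag{9}$$
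By Cauchy–Schwarz and (3),
$$\langle g,h\rangle^2\le F(\lambda)\big(\langle Ph,h\rangle+C_h\lambda^2\big). \tag{10}$$
But $0\le\langle Ph,h\rangle=\langle g,h\rangle^2+q(h)<\langle g,h\rangle^2$. So $F(\lambda)>1$ whenever $0<C_h\lambda^2<-q(h)$.

The intermediate value theorem gives $\lambda_*>0$ with $F(\lambda_*)=1$. By Step 1, $\lambda_*$ is an eigenvalue.

**Step 4: uniqueness and simplicity.** Let $U$ be the span of all generalized eigenvectors of $JL$ whose eigenvalues have positive real part. Each $z\in U$ lies in a finite-dimensional invariant subspace, in which $z(t)=e^{tJL}z\to0$ as $t\to-\infty$. Also
$$\frac d{dt}\langle Lz(t),z(t)\rangle=2\operatorname{Re}\langle JLz(t),Lz(t)\rangle=0.$$
Hence $\langle Lz,z\rangle=0$.

If in addition $z\perp G$, then $\langle Az,z\rangle=0$, so $Lz=Az=0$. Since $JL$ is injective on $U$, we get $z=0$. The functional $\langle\cdot,G\rangle$ is therefore injective on $U$, and $\dim U\le1$.

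So $\lambda_*$ is algebraically simple and is the only spectral point in the open right half-plane. The map $(u,v)\mapsto(u,-v)$ anticommutes with $JL$, which gives the same statement for $-\lambda_*$ in the left half-plane. This proves Theorem 1. ∎

## 4. Two further applications

### The Klein–Gordon–Hartree equation

For $|\omega|<1$, the equation $\psi_{tt}-\Delta\psi+\psi=(I*|\psi|^p)|\psi|^{p-2}\psi$ has the standing wave
$$e^{i\omega t}(1-\omega^2)^{\frac{2+\alpha}{4(p-1)}}\varphi\big(\sqrt{1-\omega^2}\,x\big).$$
After rescaling, its linearization is $z_{tt}+2\kappa Jz_t+Lz=0$, where $\kappa=\omega/\sqrt{1-\omega^2}$.

**Theorem 5.** *If $\kappa^2\Gamma\ge p-1$, then $L+2\kappa\lambda J+\lambda^2$ is invertible for every $\lambda\notin i\mathbb R$. Otherwise it has a nontrivial kernel for some $\lambda>0$.*

So the wave is spectrally stable exactly when $\Gamma>0$ and $\omega^2\ge(p-1)/(p-1+\Gamma)$. This agrees with [3, Theorem 5], except that the stable case of equality is excluded there.

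*Proof.* Put $m=\|\varphi\|^2$ and
$$q_\kappa(u)=q(u)+4\kappa^2|\langle u,\varphi\rangle|^2/m.$$
Every $u\in H^2$ can be written as $a\varphi+c\eta+w$ with $w\perp\varphi,f$. By (5) and Lemma 3, $w$ is $q_\kappa$-orthogonal to $\varphi$ and $\eta$, and $q_\kappa(w)\ge0$. On the span of $\varphi$ and $\eta$, the form $q_\kappa$ has the matrix
$$\begin{pmatrix}4\kappa^2m-2(p-1)N&-2(p-1)k\\-2(p-1)k&\Gamma k\end{pmatrix}.$$
The identity $\langle L_+\eta,\varphi\rangle=\langle\eta,L_+\varphi\rangle$ reads $\Gamma N+2(p-1)k=2m$. The determinant is therefore $4mk\,(\kappa^2\Gamma-(p-1))$. If it is nonnegative, then $\Gamma k>0$. Hence $q_\kappa\ge0$ if and only if $\kappa^2\Gamma\ge p-1$.

Identity (7) becomes
$$\operatorname{Re}\big(\bar\lambda\langle(S+2\kappa\lambda J+\lambda^2)z,z\rangle\big)=(\operatorname{Re}\lambda)\big(\langle Sz,z\rangle+|\lambda|^2\|z\|^2\big). \tag{11}$$
For $\lambda\notin i\mathbb R$, it shows that $A+2\kappa\lambda J+\lambda^2$ and its adjoint are bounded below by $|\lambda\operatorname{Re}\lambda|$. Let $R_\lambda$ now denote the inverse of this operator, and put $F(\lambda)=\langle R_\lambda G,G\rangle$. As in (8), $L+2\kappa\lambda J+\lambda^2$ is invertible if $F(\lambda)\ne1$, and has a nontrivial kernel otherwise.

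*Suppose $q_\kappa\ge0$.* Let $z=(u,v)$ lie in this kernel. Pairing the second row with $\varphi$ gives $\lambda\langle v,\varphi\rangle=-2\kappa\langle u,\varphi\rangle$. By (11),
$$0=q(u)+\langle L_-v,v\rangle+|\lambda|^2\|z\|^2\ge q_\kappa(u)+|\lambda|^2\|u\|^2.$$
So $u=0$, and the equality then gives $v=0$.

*Suppose $q_\kappa$ takes a negative value.* By density, $q_\kappa(h)<0$ for some real $h=a\varphi+h_0$, with $h_0\in C_c^\infty$ and $h_0\perp\varphi$. For $\lambda>0$ and $(u,v)=R_\lambda G$, the identities (9) become
$$F(\lambda)=\langle(P+\lambda^2)u,u\rangle+\langle L_-v,v\rangle+\lambda^2\|v\|^2,$$
$$\langle g,h\rangle=\langle(P+\lambda^2)u,h\rangle-2\kappa\lambda\langle v,h_0\rangle-2\kappa a\lambda\langle v,\varphi\rangle.$$
Cauchy–Schwarz and (3) give
$$\langle g,h\rangle^2\le F(\lambda)\big(\langle(P+\lambda^2)h,h\rangle+4\kappa^2\lambda^2C_{h_0}+4\kappa^2a^2m\big).$$
The last factor is positive and equals $\langle g,h\rangle^2+q_\kappa(h)+O(\lambda^2)$. So $F(\lambda)>1$ for small $\lambda>0$. Since $F$ is continuous and $F(\lambda)\le\|g\|^2/\lambda^2$, it takes the value $1$. ∎

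### Normalized waves of the fractional equation

Let $0<\beta\le1$, $0<\alpha<d$ and $0<d(p-1)-\alpha<2\beta$. Let $\phi\ge0$ be a radially nonincreasing minimizer of
$$E(u)=\tfrac12\|(-\Delta)^{\beta/2}u\|^2-\tfrac1{2p}D(u)$$
on a sphere $\{u\in H^\beta:\|u\|^2=m\}$ with $m>0$. These are the waves constructed in [3, Theorem 2]. Since $E(|u|)\le E(u)$, we may allow complex competitors.

By the Hardy–Littlewood–Sobolev and Sobolev inequalities, $E$ is $C^1$ on $H^\beta$. So for some $\omega\in\mathbb R$,
$$((-\Delta)^\beta-\omega)\phi=(I*\phi^p)\phi^{p-1}.$$
Define $V$, $K$ and $L_\pm$ as before, with $\phi$ in place of $\varphi$ and $(-\Delta)^\beta-\omega$ in place of $1-\Delta$.

**Theorem 6.** *The operators $L_\pm:H^\beta\to H^{-\beta}$ are bounded. If $\operatorname{Re}\lambda\ne0$, then $JLz=\lambda z$ has no nonzero solution in $H^\beta\times H^\beta$.*

This is the absence of unstable eigenvalues proved in [3, Theorem 3], without the assumption $p>2$ made there.

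*Proof.* For $\mu>|\omega|$ we have $((-\Delta)^\beta+\mu)\phi\ge(\mu+\omega)\phi$. The inverse of $(-\Delta)^\beta+\mu$ has a strictly positive kernel, being a positive mixture of heat kernels. So $\phi>0$, and by monotonicity $\phi$ has a positive lower bound on each ball.

Let $h=u+iv$, with real $u,v\in C_c^\infty$ and $u\perp\phi$. The curve
$$\gamma(t)=(1-t^2\|h\|^2/m)^{1/2}\phi+th$$
lies on the sphere. By the local lower bound on $\phi$, the map $t\mapsto|\gamma(t)|^p$ is $C^2$ near $0$ with values in $L^{2d/(d+\alpha)}$. The Hardy–Littlewood–Sobolev inequality then lets us differentiate $E(\gamma(t))$ twice. Minimality and the equation for $\phi$ give
$$0\le\frac{d^2}{dt^2}E(\gamma(t))\Big|_{t=0}=\langle L_+u,u\rangle+\langle L_-v,v\rangle.$$

Taking $u=0$ shows that $0\le V\le(-\Delta)^\beta-\omega$ as forms on $C_c^\infty$. By density, Fatou's lemma and (4), both $V$ and $K$ define bounded forms on $H^\beta$. Thus $L_\pm$ are bounded, $L_-\ge0$ on $H^\beta$, and $L_+\ge0$ on $H^\beta\cap\phi^\perp$. Also $L_-\phi=0$. These are the only facts used in Step 2 to exclude eigenvalues, so that argument applies with the duality pairing. ∎
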